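\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{standing}[equation]{Standing assumptions}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\FP}{\mathbb{F}\mathrm{P}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\yy}{\mathsf{y}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}
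\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Sq}{Sq}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Step}[2]{\par\medskip\noindent\emph{Step #1. #2}\ }

\begin{document}

\title[Tessellations for $\SO(2,n)$ and $\SU(2,n)$]{A short classification of
the homogeneous spaces \\ of $\SO(2,n)$ and $\SU(2,n)$ that have tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be $\SO(2,n)$ or $\SU(2,n)$, with $n\ge3$, and let $H$ be a closed,
connected subgroup that is neither compact nor cocompact. One says that $G/H$
has a \emph{tessellation} when some discrete subgroup of $G$ acts on it properly
and cocompactly. For even~$n$, the subgroups $H$ for which this happens were
found by H.~Oh and D.~Witte in the orthogonal case, and by A.~Iozzi and D.~Witte
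in the unitary case. We give a short proof of their classification. The same
argument shows that there are no examples for odd~$n$, which was previously
known only by combining their work with recent theorems of F.~Kassel, Y.~Morita
and N.~Tholozan.

A tessellation splits the Iwasawa subgroup $AN$ into a product of two Euclidean
spaces, and a large sphere in either factor is a homotopy retract of a flag
manifold of~$G$. This determines the dimension of $H$ and the parity of~$n$. The
normal forms then come from the eigenspaces of one diagonal matrix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\begin{defn}[{\cite[\S1]{IW}}]
Let $H$ be a closed subgroup of a Lie group~$G$. A discrete subgroup $\Gamma$ of
$G$ that acts properly on $G/H$, with compact quotient, is called a
\emph{crystallographic group} for $G/H$. When there is one, $G/H$ is said to
have a \emph{tessellation}.
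\end{defn}

Suppose $G$ is a linear simple group. A compact $G/H$ is tessellated by the
trivial group. If $H$ is compact, one can use a cocompact lattice, which exists
by a theorem of A.~Borel \cite{Bor1}. The problem is to find the remaining
examples, and we consider it for the following groups.

\begin{standing}
Let $n\ge3$, let $\F$ be $\R$ or~$\C$, and put $q=\dim_\R\F$. All dimensions are
real dimensions.
\begin{enumerate}
\item $J$ is the permutation matrix of size $n+2$ that exchanges $e_1$ with
$e_{n+2}$ and $e_2$ with $e_{n+1}$, and $\dagger$ denotes conjugate transpose.
\item $G=\{\,g\in\SL(n+2,\F)\mid gJg^\dagger=J\,\}$. This is $\SO(2,n)$ or
$\SU(2,n)$.
\item $G=KAN$ is the Iwasawa decomposition in which $K$ is unitary, $A$ is
diagonal, and $N$ is upper triangular. We put $S=AN$.
\end{enumerate}
\end{standing}

\begin{eg}[Kulkarni {\cite[Thm.~6.1]{Kul}}, Kobayashi {\cite[Prop.~4.9]{Kb1}}]
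\label{KKeg}
For $n=2m$, let
\[
(L_1,L_2)=
\begin{cases}
\bigl(\SO(1,n),\ \SU(1,m)\bigr)&\text{if }\F=\R,\\
\bigl(\SU(1,n),\ \Symp(1,m)\bigr)&\text{if }\F=\C,
\end{cases}
\]
embedded in $G$ in the usual way (see \S\ref{LSect}). A cocompact lattice in
either subgroup is a crystallographic group for the quotient of $G$ by the other.
\end{eg}

\begin{notation}
For a connected Lie group $H$, let $d(H)$ be the codimension of a maximal compact
subgroup. For $Y,Y'\subset G$, the relation $Y\sim Y'$ means that
$Y\subset CY'C$ and $Y'\subset CYC$ for some compact set $C\subset G$.
\end{notation}

\begin{thm}\label{coarse}
Let $H$ be a closed, connected subgroup of $G$ that is neither compact nor
cocompact. Then $G/H$ has a tessellation if and only if $n$ is even, $d(H)=qn$,
and $H\sim L_1$ or $H\sim L_2$.
\end{thm}

The problem reduces to subgroups of $S$ (see~\ref{reduce}), and for these the
answer can be given up to conjugacy. We use the coordinates of \cite{OW,IW}. Put
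$\Im z=(z-\bar z)/2$ for $z\in\F$, so that $\Im\F$ is $0$ or $i\R$. The Lie
algebra $\Lie s$ of $S$ consists of the matrices
\begin{equation}\label{coords}
\begin{pmatrix}
t_1&\phi&x&\eta&\xx\\
0&t_2&y&\yy&-\bar\eta\\
0&0&0&-y^\dagger&-x^\dagger\\
0&0&0&-t_2&-\bar\phi\\
0&0&0&0&-t_1
\end{pmatrix},
\qquad
\begin{matrix}
t_1,t_2\in\R,\\ \phi,\eta\in\F,\\ x,y\in\F^{n-2},\\ \xx,\yy\in\Im\F.
\end{matrix}
\end{equation}
In particular, $\dim S=2qn$.

\begin{defn}[{\cite{OW}, \cite[\S9]{IW}}]\label{families}
Call an $\R$-linear map $B\colon\F^{n-2}\to\F^{n-2}$ \emph{admissible} if
$xB\notin\F x$ for all $x\ne0$, and
\begin{equation}\label{antisymp}
\Im\bigl((xB)(\tilde xB)^\dagger\bigr)=-\Im(x\tilde x^\dagger)
\quad\text{for all }x,\tilde x\in\F^{n-2}.
\end{equation}
For admissible $B$ and for $0<c\le1$, let $H_B$ and $H_{[c]}$ be the connected
subgroups of $S$ whose Lie algebras are given by the equations
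\begin{align*}
\Lie h_B&:\quad t_1=t_2,\quad \phi=0,\quad y=xB,\quad \yy=-\xx;\\
\Lie h_{[c]}&:\quad t_2=0,\quad y=0,\quad \yy=0,\quad \eta=\Re\phi+c\Im\phi.
\end{align*}
These are subalgebras by \eqref{bracket}, and they have dimension~$qn$. If
$\F=\R$, then $c$ plays no role, and $H_{[c]}=\SO(1,n)\cap S$.
\end{defn}

\begin{thm}\label{fine}
For a connected subgroup $H$ of $S$, other than $\{e\}$ and~$S$, the following
are equivalent.
\begin{enumerate}
\item\label{fine-tess} $G/H$ has a tessellation.
\item\label{fine-list} $n$ is even, and $H$ is conjugate to $H_B$ for some
admissible~$B$, or to $H_{[c]}$ for some $c\in(0,1]$.
\item\label{fine-sim} $n$ is even, $\dim H=qn$, and $H\sim L_1$ or $H\sim L_2$.
\end{enumerate}
\end{thm}

These statements are known; our contribution is the proof. For even~$n$, they
are due to H.~Oh and D.~Witte \cite{OW} when $\F=\R$, and to A.~Iozzi and
D.~Witte \cite[Thm.~11.2 and Cor.~11.5]{IW} when $\F=\C$. For $n=2m+1$, those
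authors reduced the theorems to the conjecture that none of
\[
\SO(2,n)/\SU(1,m),\qquad \SU(2,n)/\Symp(1,m),\qquad \SU(2,n)/\SU(1,n)
\]
has a tessellation \cite[Thm.~11.1]{IW}. F.~Kassel and N.~Tholozan
\cite[Table~3]{KT} settled the first two cases, using their sharpness theorem
and Anosov representations. The third is covered by work of F.~Kassel,
Y.~Morita and N.~Tholozan \cite[Thm.~1.6]{KMT}.

The simplest earlier proof that we know is the one in \cite{IW}. It bounds
$\dim H$ from below by showing that $\Gamma$ has one end and applying a dimension
theorem of T.~Kobayashi. The upper bound, and the description of the subgroups
that attain it, come from a long analysis of cases, in which the growth of
matrix minors is estimated along curves in~$H$ \cite[\S10]{IW}.

We replace both parts by the following argument. A tessellation gives a
topological splitting $S=\Sigma\times H$, in which $\Sigma$ is a Euclidean space
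that stays near~$\Gamma$. Using the Cartan projection, we slide a large sphere in
either factor into a flag manifold, without meeting the other factor. The
cohomology of the flag manifolds is generated in degrees less than~$qn$, so each
factor has dimension at most~$qn$. Hence both have dimension exactly~$qn$, and a
Steenrod square shows that $n$ is even (\S\ref{DimSect}). Knowing the dimension,
we see that $\Lie h$ is a vector-space complement to the Lie algebra of
$L_1\cap S$ or $L_2\cap S$, and a count of eigenvalues identifies it
(\S\ref{ClassSect}). Matrix norms are estimated only once, to check that the
listed examples work (\S\ref{ExistSect}).

Several ingredients are borrowed. The properness criterion is due to Y.~Benoist
\cite{Ben} and T.~Kobayashi \cite{Kb2}, and the existence argument to Kobayashi
\cite{Kb1}. The idea that the Cartan projection of $H$ cuts the Weyl chamber, and
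confines $\Gamma$ to one side, is in \cite[\S4]{IW}; compare \cite{Ben,Kas}. The
triviality of the bundle $\Gamma\backslash G\to\Gamma\backslash G/H$ is exploited
in \cite{BL} and \cite[\S\S4--5]{IW}. The closest precedent for our use of
spheres is \cite{KMT}, where a tessellation of a reductive homogeneous space is
shown to make a certain sphere bundle fiber-homotopically trivial. The bundle
$F_1$ below is one of those considered there. The last normalization in
\S\ref{ClassSect} is that of \cite[\S11]{IW}.

No result of these papers is assumed. We rely on classical structure theory and
topology, on Borel's cocompact lattices, and on the cohomology of one Stiefel
manifold.

\section{The Cartan projection and its fibers}

\subsection{Proper actions}
We identify $\Lie a$ with $\R^2$ by the coordinates $(t_1,t_2)$, and put
$T_1=(1,0)$ and $T_2=(1,1)$. The Weyl chamber $\Lie a^+=\{t_1\ge t_2\ge0\}$ has
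the two walls $W_r=\R_{\ge0}T_r$. The \emph{Cartan projection}
$\mu=(\mu_1,\mu_2)\colon G\to\Lie a^+$ is defined by $g\in K\exp(\mu(g))K$. It is
continuous and proper, and $e^{\mu_1(g)},e^{\mu_2(g)}$ are the two largest
singular values of~$g$. The functions
\begin{equation}\label{subadd}
\mu_1(g)=\log\|g\|\qquad\text{and}\qquad
\mu_1(g)+\mu_2(g)=\log\|g\wedge g\|
\end{equation}
are subadditive. Hence $\mu(g)$ changes by a bounded amount when $g$ is
multiplied, on either side, by elements of a compact set. Conversely, a bound on
$\mu(g)-\mu(g')$ gives $g\in Cg'C$, for a compact set $C$ depending only on the
bound.

\begin{notation}[{\cite{Kb2}}]
For $Y,Y'\subset G$, write $Y\pitchfork Y'$ if $Y\cap CY'C$ is relatively compact
for every compact $C\subset G$. This relation is symmetric, and depends only on
the $\sim$-classes of $Y$ and~$Y'$. For closed subgroups, it says that $Y$ acts
properly on $G/Y'$.
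\end{notation}

The preceding remarks give the criterion of Benoist and Kobayashi:
\begin{equation}\label{criterion}
Y\pitchfork Y'\iff
\dist\bigl(\mu(g),\mu(Y')\bigr)\to\infty\text{ as $g\to\infty$ in $Y$}.
\end{equation}

\subsection{The three flag manifolds}\label{FiberSect}
Let $\Lie p$ be the space of Hermitian matrices that anticommute with~$J$. By the
Iwasawa and polar decompositions, $s\mapsto\frac12\log(s^\dagger s)$ is a
homeomorphism $S\to\Lie p$. It takes the fiber $S\cap\mu^{-1}(p)$ to the orbit
$\Ad(K)p$. An element of $\Lie p$ amounts to a linear map from the
$(-1)$-eigenspace of $J$ to the $(+1)$-eigenspace, that is, to an $n\times2$
matrix, and $\mu$ is its pair of singular values. So the fiber over $p\ne0$ is
one of the following.
\begin{itemize}
\item If $p\in W_1$, it is the space $F_1$ of matrices of rank one and of a fixed
norm. This is the sphere bundle of the vector bundle over $\FP^1=\Sph^q$ whose
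fiber at a line $\ell$ is $\operatorname{Hom}(\ell,\F^n)$.
\item If $p\in W_2$, it is the Stiefel manifold $F_2$ of orthonormal $2$-frames
in~$\F^n$.
\item Otherwise, by the polar decomposition of a matrix of rank two, it is
$F_0=F_2\times\FP^1$.
\end{itemize}

We say that a space $F$ \emph{dominates} $\Sph^k$ if there are maps
$f\colon\Sph^k\to F$ and $\pi\colon F\to\Sph^k$ such that $\pi f$ is a homotopy
equivalence.

\begin{lem}\label{dominate}
If one of $F_0,F_1,F_2$ dominates $\Sph^k$, with $k\ge1$, then $k\le qn-1$. If
equality holds, then $n$ is even.
\end{lem}

\begin{proof}
We use cohomology mod~$2$. Note that $q<qn-1$.

By the Gysin sequence, the ring $H^*(F_1)$ is generated by the class $\alpha$ of
degree $q$ from the base and a class $\beta$ of degree $qn-1$. The latter is the
only nonzero class in its degree, and its coboundary is the Thom class~$\tau$.
The vector bundle is a sum of $n$ copies of the dual tautological line bundle, so
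its Stiefel--Whitney class $w_q$ is $n\alpha$, and $\Sq^q\tau=n\alpha\tau$. Hence
$\Sq^q\beta\ne0$ if $n$ is odd.

The ring $H^*(F_2)$ is generated by classes $\gamma$ and $\delta$, of degrees
$qn-q-1$ and $qn-1$, with $\Sq^q\gamma=(n-2)\delta$ \cite[Chap.~IV]{SE}. Thus
$H^*(F_0)$ is generated by $\alpha$, $\gamma$ and~$\delta$.

Now $f^*$ is nonzero in degree~$k$, and it kills products of classes of positive
degree. So it is nonzero on a generator of degree~$k$, whence $k\le qn-1$. In the
case of equality, that generator is $\beta$ or~$\delta$. If it is~$\beta$, then
$\beta$ is in the image of~$\pi^*$, so $\Sq^q\beta=0$. If it is~$\delta$, then
$(n-2)f^*\delta=\Sq^qf^*\gamma=0$. Either way, $n$ is even.
\end{proof}

\section{Reduction to subgroups of $AN$}

The group $S$ is solvable and simply connected, so it has no nontrivial compact
subgroup. Every connected subgroup $H$ of $S$ is closed, and both $H$ and $S/H$
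are diffeomorphic to Euclidean spaces \cite[Chap.~XII]{Hoc},
\cite[Prop.~11.2]{Mos}. Consequently, a proper smooth action of $H$ on a
manifold is free, and makes the manifold a principal $H$-bundle over the
quotient. This bundle is trivial, because $H$ is contractible.

The next lemma is standard. It is needed only to pass from Theorem~\ref{fine} to
Theorem~\ref{coarse}.

\begin{lem}[{cf.\ \cite[\S3]{OW}, \cite[\S3]{IW}}]\label{reduce}
For every closed, connected subgroup $H$ of~$G$, there is a connected subgroup
$H'$ of $S$ such that $H'\sim H$, $\dim H'=d(H)$, and $G/H'$ has the same
crystallographic groups as $G/H$.
\end{lem}

\begin{proof}
Let $H_1\subset H_2$ be closed, connected subgroups with $H_2/H_1$ compact. Then
$H_1\sim H_2$. The map $G/H_1\to G/H_2$ is proper, so these spaces have the same
crystallographic groups. Choose maximal compact subgroups $K_1\subset K_2$. The
closed manifolds $K_2/K_1$ and $H_2/H_1$ are homotopy equivalent, so they have
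the same dimension; that is, $d(H_1)=d(H_2)$. It therefore suffices to join $H$
to a conjugate of a subgroup of $S$ by a chain of such inclusions.

Since $H$ is linear, $H/\Rad H$ has finite center. So the preimage $R$ of its
Iwasawa subgroup is closed, connected, solvable and cocompact in~$H$. Let
$\bar R$ be the identity component of the real Zariski closure of~$R$. It
preserves the Lie algebra of~$R$, so it normalizes~$R$. By the structure theory
of solvable algebraic groups \cite[\S\S10, 15]{Bor2}, we have
$\bar R=C\ltimes D$, where $C$ is a compact torus and $D$ is connected and
$\R$-split, hence conjugate into~$S$. Then $CR=C\ltimes(CR\cap D)$ is a closed,
connected subgroup, and $H\supset R\subset CR\supset CR\cap D$ is the required
chain.
\end{proof}

\section{The dimension of $H$ and the parity of $n$}\label{DimSect}

In this section, $H$ is a connected subgroup of $S$, other than $\{e\}$ and~$S$,
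and $\Gamma$ is a crystallographic group for $G/H$. The group $\Gamma$ is used
only in the first lemma.

\begin{lem}\label{transversal}
There is a closed subset $\Sigma$ of $S$, containing $e$ and homeomorphic to a
Euclidean space, such that $\Sigma\pitchfork H$ and multiplication
$\Sigma\times H\to S$ is a homeomorphism.
\end{lem}

\begin{proof}
Since $\Gamma\pitchfork H$, the group $H$ acts properly on $\Gamma\backslash G$.
The resulting principal bundle is trivial, so there is a continuous map
$\psi\colon\Gamma\backslash G\to H$ with $\psi(zh)=\psi(z)h$. Multiplying $\psi$
on the left by a constant, we arrange that $\psi(\Gamma e)=e$. Let
\[
\Sigma=\{\,s\in S\mid\psi(\Gamma s)=e\,\}.
\]
Multiplication $\Sigma\times H\to S$ has the inverse
$s\mapsto\bigl(s\,\psi(\Gamma s)^{-1},\psi(\Gamma s)\bigr)$. In particular,
$\Sigma$ is homeomorphic to the Euclidean space $S/H$. The set $\psi^{-1}(e)$ is
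homeomorphic to $\Gamma\backslash G/H$, so it is compact. Thus
$\Sigma\subset\Gamma C$ for a compact set~$C$, and therefore
$\Sigma\pitchfork H$.
\end{proof}

\begin{lem}\label{planar}
Let $P$ be a closed, path-connected subset of $\Lie a^+$ that contains~$0$, and
let $U$ be a component of $\Lie a^+\smallsetminus P$. Assume that each of $P$ and
$U$ contains a path tending to infinity. Then:
\begin{enumerate}
\item $U$ meets at most one wall; and
\item there is a homotopy $\rho_t\colon U\to U$, from the identity to a constant
map, such that $\rho_t(U\cap W_r)\subset W_r$ for all $t$ and for $r=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $\Lie a^+\cup\{\infty\}$ is a closed disk, with boundary
$W_1\cup W_2\cup\{\infty\}$. Two paths in a disk must meet if their endpoints
alternate around the boundary. Since $P$ joins $0$ to~$\infty$, no path in $U$
joins $W_1$ to~$W_2$. This proves~(1).

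If $w\in U\cap W_r$, then $U$ joins $w$ to~$\infty$, so $P$ cannot join $0$ to a
point of $W_r$ beyond~$w$. All such points therefore lie in~$U$. Hence $U$ is a
connected surface whose boundary is empty or an open half-line. A simple closed
curve in the interior of $U$ bounds a disk in $\Lie a^+$, and this disk misses
$P$, because $P$ is connected and unbounded. So the interior of $U$ is a simply
connected plane domain, and $U$ is contractible. If the boundary is empty, this
proves~(2). If not, the boundary is contractible too, so $U$ deformation retracts
onto it. Follow this retraction by a contraction of the half-line.
\end{proof}

\begin{prop}\label{sphere}
Let $(Y,Y')$ be either $(H,\Sigma)$ or $(\Sigma,H)$, and assume $j=\dim Y\ge2$.
Then:
\begin{enumerate}
\item $Y\pitchfork\exp W_r$ for some $r\in\{1,2\}$; and
\item one of $F_0,F_1,F_2$ dominates $\Sph^{j-1}$.
\end{enumerate}
\end{prop}

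\begin{proof}
Let $P=\mu(Y')$. It contains~$0$, and it is the image of a Euclidean space of
positive dimension under a proper map. Identify $Y$ with $\R^j$, so that $e$ is
the origin. By \eqref{criterion}, we have $\dist(\mu(g),P)\to\infty$ as
$g\to\infty$ in~$Y$. The complement of a large ball in $Y$ is connected, so $\mu$
maps it into a single component $U$ of $\Lie a^+\smallsetminus P$.
Lemma~\ref{planar} applies to $P$ and~$U$.

(1) Choose a wall $W_r$ that misses~$U$. Every segment from $U$ to $W_r$
meets~$P$, so $\dist(\mu(g),W_r)\to\infty$ as $g\to\infty$ in~$Y$.

(2) Let $\widetilde U=S\cap\mu^{-1}(U)$, and let
$f\colon\Sph^{j-1}\to Y\cap\widetilde U$ be a large round sphere about~$e$. The
projection $\pi\colon S\to Y$ given by Lemma~\ref{transversal} is the identity
on~$Y$, and $\pi^{-1}(e)=Y'$ is disjoint from~$\widetilde U$. So we have maps
\[
\Sph^{j-1}\xrightarrow{\ f\ }\widetilde U\xrightarrow{\ \pi\ }
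Y\smallsetminus\{e\}\simeq\Sph^{j-1},
\]
whose composition is a homotopy equivalence.

Identify $S$ with $\Lie p$, as in \S\ref{FiberSect}, and lift $\rho_t$ to
$\widetilde U$ by
\[
\Ad(k)p\longmapsto\Ad(k)\rho_t(p)\qquad(k\in K,\ p\in U).
\]
This is well defined, because the stabilizer in $K$ of an interior point of
$\Lie a^+$ fixes all of~$\Lie a$, and the stabilizer of a nonzero point of a wall
fixes that wall. It is continuous, because $K\times U\to\widetilde U$ is a proper
surjection. Thus $f$ is homotopic, within~$\widetilde U$, to a map into a single
fiber of~$\mu$. That fiber dominates $\Sph^{j-1}$.
\end{proof}

\begin{cor}\label{dimension}
The integer $n$ is even, $\dim H=qn$, and $H\pitchfork\exp W_r$ for some~$r$.
\end{cor}

\begin{proof}
By \ref{sphere}(2) and~\ref{dominate}, each of $H$ and $\Sigma$ has dimension at
most~$qn$. (For a factor of dimension~$1$, this is trivial.) The two dimensions
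add up to $2qn$, so both equal~$qn$. Now apply the equality case
of~\ref{dominate}, and \ref{sphere}(1).
\end{proof}

\begin{rem}
The proofs of \ref{reduce} and \ref{transversal}--\ref{sphere} apply equally to
$\SL(3,\R)$, $\SL(3,\C)$ and $\SL(3,\mathbb H)$, where we put $q=1,2,4$. The
fibers of $\mu$ are then projective planes and the manifold of complete flags,
whose cohomology mod~$2$ is generated in degree~$q$. So $H$ and $\Sigma$ would
have dimension at most $q+1$, whereas $\dim AN=3q+2$. This recovers the theorem
of Benoist, Margulis and Oh--Witte that these groups have only the two trivial
kinds of examples (see \cite[\S6]{IW}).
\end{rem}

\section{Formulas in coordinates}

\subsection{Weights and brackets}
We write $\Lie n(\phi,y)$ for the subspace of $\Lie s$ on which all coordinates
in \eqref{coords} other than $\phi$ and $y$ vanish, and similarly for other lists
of coordinates. For $T=(t_1,t_2)\in\Lie a$, the eigenvalues of $\ad T$ on
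$\Lie n$ are
\begin{equation}\label{weights}
\begin{array}{c|cccccc}
\text{coordinate}&\phi&x&y&\eta&\xx&\yy\\ \hline
\text{eigenvalue}&t_1-t_2&t_1&t_2&t_1+t_2&2t_1&2t_2\\
\text{dimension}&q&q(n-2)&q(n-2)&q&q-1&q-1
\end{array}
\end{equation}
Let $Q$ be the Hermitian form of signature $(n-1,1)$ on
$\Lie n(\phi,x,\eta)=\F^n$ given by
\[
Q(\xi,\tilde\xi)=\phi\overline{\tilde\eta}+x\tilde x^\dagger+\eta\overline{\tilde\phi},
\qquad\text{where }\xi=(\phi,x,\eta).
\]
For $u,\tilde u\in\Lie n$, the bracket $[u,\tilde u]$ lies in
$\Lie n(x,\eta,\xx,\yy)$, and
\begin{equation}\label{bracket}
\begin{aligned}
x_{[u,\tilde u]}&=\phi\tilde y-\tilde\phi y,&\qquad
\eta_{[u,\tilde u]}&=\phi\tilde\yy-\tilde\phi\yy-x\tilde y^\dagger+\tilde xy^\dagger,\\
\xx_{[u,\tilde u]}&=-2\Im Q(\xi,\tilde\xi),&
\yy_{[u,\tilde u]}&=-2\Im(y\tilde y^\dagger).
\end{aligned}
\end{equation}

\begin{rem}\label{Levi}
We will conjugate by two kinds of block-diagonal elements of~$G$.
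\begin{enumerate}
\item Those with blocks of sizes $1,n,1$ fix $T_1$, and preserve
$\Lie n(\phi,x,\eta)$ and $\Lie n(\xx)$. On the first of these spaces they act by
similitudes of~$Q$. They induce all of $\SO(Q)$ if $\F=\R$, and all of
$\mathrm U(Q)$ if $\F=\C$ (a scalar factor corrects the determinant).
\item Those with blocks of sizes $2,n-2,2$ fix $T_2$, and preserve $\Lie n(x,y)$
and $\Lie n(\eta,\xx,\yy)$. If $\F=\C$, they include a copy of $\SL(2,\C)$ that
acts on the skew-Hermitian matrix
$Z=\left(\begin{smallmatrix}\xx&\eta\\-\bar\eta&\yy\end{smallmatrix}\right)$ by
$Z\mapsto gZg^\dagger$. This is the usual action as $\SO(3,1)^\circ$, for the
quadratic form $\det Z=|\eta|^2+\xx\yy$ of signature $(3,1)$.
\end{enumerate}
\end{rem}

\subsection{The subgroups $L_1$ and $L_2$}\label{LSect}
Let $n$ be even. We take $L_1$ to be the stabilizer of $e_2-e_{n+1}$. Every
vector $v$ with $v^\dagger Jv<0$ has a stabilizer conjugate to~$L_1$. Let
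\[
\epsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\Omega_0=\diag(\epsilon,\dots,\epsilon)\in\SO(n-2),\qquad
\Omega=\diag(\epsilon,\Omega_0,-\epsilon)\in K.
\]
The map $v\mapsto\Omega\bar v$ is a complex structure if $\F=\R$, and a
quaternionic structure if $\F=\C$. We take $L_2$ to be the commutator subgroup of
its centralizer in~$G$. Substituting \eqref{coords} into the equations
$X(e_2-e_{n+1})=0$ and $X\Omega=\Omega\bar X$ gives
\begin{equation}\label{LcapS}
\Lie l_1\cap\Lie s=\Lie h_{[1]}\qquad\text{and}\qquad
\Lie l_2\cap\Lie s=\Lie h_{B_0},\quad\text{where }xB_0=-\bar x\Omega_0.
\end{equation}
The group $L_r$ has real rank one and contains $\exp(\R T_r)$, so its own Cartan
decomposition shows that
\begin{equation}\label{Lwall}
L_r\sim\exp W_r.
\end{equation}
In particular, $L_1\pitchfork L_2$, by \eqref{criterion}.

\section{Construction of tessellations}\label{ExistSect}

In this section, $n$ is even.

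\begin{prop}[Kobayashi, cf.\ {\cite[Thm.~4.7]{Kb1}, \cite[\S9]{IW}}]\label{exist}
If $H$ is a connected subgroup of $S$ with $\dim H=qn$ and $H\sim L_r$, then
$G/H$ has a tessellation.
\end{prop}

\begin{proof}
Let $L=L_{3-r}$, so $L\pitchfork H$. Let $S'=(L\cap S)^\circ$, which has
dimension $qn$ by \eqref{LcapS}. The contractible group $S'\times H$ acts
properly and freely on~$G$. So $S'\backslash G/H$ is a manifold of dimension
$\dim G-2qn=\dim K$, and it is homotopy equivalent to~$G$, hence to~$K$. Each of
its finitely many components thus has nonzero homology in the top degree, and is
compact. Therefore $L\backslash G/H$ is compact. By \cite{Bor1}, $L$ has a
cocompact lattice, and this is a crystallographic group for $G/H$.
\end{proof}

\begin{prop}\label{examples}
We have $H_{[c]}\sim L_1$ for $0<c\le1$, and $H_B\sim L_2$ for admissible~$B$.
\end{prop}

\begin{proof}
Let $(H,r)$ be $(H_{[c]},1)$ or $(H_B,2)$, and put $a^t=\exp(tT_r)\in H$. Since
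$\mu(H)\supset W_r$, it suffices, by \eqref{Lwall}, to show that $\mu(H)$ lies
within a bounded distance of~$W_r$.

\Step{1}{For $e\ne u\in H\cap N$, the upper right $r\times r$ block of $u$ is
invertible.}
Write $u=\exp X$. The block in question is that of $X+\frac12X^2$. For $r=1$ and
$r=2$, respectively (with the two columns exchanged), it is
\[
\xx-\tfrac12Q(\xi,\xi)
\qquad\text{and}\qquad
\begin{pmatrix}\xx&\eta\\-\bar\eta&-\xx\end{pmatrix}
-\frac12\begin{pmatrix}x\\xB\end{pmatrix}\begin{pmatrix}x\\xB\end{pmatrix}^{\!\dagger}.
\]
In both cases, the first term is skew-Hermitian, and is zero or invertible. The
subtracted term is Hermitian, and is zero or positive definite: indeed,
$Q(\xi,\xi)=|x|^2+2(\Re\phi)^2+2c|\Im\phi|^2$, and $x,xB$ are independent when
$x\ne0$. The two terms do not both vanish, and a matrix with definite Hermitian
part is invertible.

\Step{2}{The estimate.}
Let $C$ be the exponential of the unit sphere of $\Lie h\cap\Lie n$. The
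eigenvalues of $\ad T_r$ on $\Lie h\cap\Lie n$ are positive, so every $h\in H$
outside $\{a^t\}$ can be written as $h=a^sua^{-t}$ with $u\in C$. If $s\le0$ or
$t\le0$, then
\[
h=(a^sua^{-s})\,a^{s-t}=a^{s-t}\,(a^tua^{-t})
\]
differs from $a^{s-t}$ by a bounded factor, and we are done. Now let $s,t\ge0$.
The upper right block of $h$ is $e^{s+t}$ times that of~$u$. So Step~1 and the
compactness of $C$ give $\mu_r(h)\ge s+t-O(1)$. By \eqref{subadd},
\[
\mu_1(h)+\mu_2(h)\le r(s+t)+O(1)\le r\mu_r(h)+O(1).
\]
This bounds $\mu_2(h)$ if $r=1$, and $\mu_1(h)-\mu_2(h)$ if $r=2$.
\end{proof}

\section{Subgroups of half the dimension of $AN$}\label{ClassSect}

\begin{standing}
In this section, $n$ is even (so $n\ge4$), and $H$ is a connected subgroup of $S$
with $\dim H=qn$ and $H\pitchfork L_r$, for some $r\in\{1,2\}$. These assumptions
pass to any conjugate of $H$ that lies in~$S$.
\end{standing}

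For each $g\in G$, the group $H\cap gL_rg^{-1}$ is compact, hence trivial. Since
$\dim(\Lie l_r\cap\Lie s)=qn$, it follows that
\begin{equation}\label{complement}
\Lie h\cap\Ad(g)\Lie l_r=0\ \text{ for all }g\in G,
\qquad\text{and}\qquad
\Lie s=\Lie h\oplus(\Lie l_r\cap\Lie s).
\end{equation}
We use nothing else about~$H$.

\begin{lem}\label{grading}
Let $T\in\Lie a$ be the diagonal part of an element $X$ of~$\Lie h$. After
conjugating $\Lie h$ by an element of~$N$, we have $[T,\Lie h]\subset\Lie h$.
\end{lem}

\begin{proof}
Write $X=T+v+[T,z]$, with $v,z\in\Lie n$ and $[T,v]=0$. Conjugation by $\exp z$
moves the last summand one step down the lower central series of~$\Lie n$. After
finitely many repetitions, $X=T+v$ with $[T,v]=0$. Then $\ad T$ is the semisimple
part of $\ad X$, so it is a polynomial in $\ad X$.
\end{proof}

Conjugation by $N$ does not change diagonal parts. Once $T$ is chosen, we write
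$\Lie s^\lambda$ and $\Lie h^\lambda$ for the $\lambda$-eigenspaces of $\ad T$ in
$\Lie s$ and~$\Lie h$, so that $\Lie h=\bigoplus_\lambda\Lie h^\lambda$.

\subsection{Subgroups that act properly on $G/L_1$}

\begin{prop}\label{caseB}
If $r=1$, then $H$ is conjugate to $H_B$, for some admissible~$B$.
\end{prop}

\begin{proof}
By \eqref{complement} and \eqref{LcapS}, the coordinates $t_2$ and $y$ take all
possible values on~$\Lie h$.

\Step{1}{A nonzero element of $\Lie h\cap\Lie n(x,y)$ has $x$ and $y$ independent
over~$\F$. A nonzero element of $\Lie h\cap\Lie n(\eta,\xx,\yy)$ has
$|\eta|^2+\xx\yy\ne0$.}
Otherwise, the last two columns of the element are dependent, so it kills a
nonzero $v\in\F e_{n+1}+\F e_{n+2}$. Its first two columns vanish, so it also
kills $v-Jv$, which has negative norm. It then lies in a conjugate of~$\Lie l_1$,
contrary to \eqref{complement}.

\Step{2}{We may assume that $T_2$ normalizes~$\Lie h$.}
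Apply Lemma~\ref{grading} to an element with diagonal part $T=(t,1)$. Then $y$
maps $\Lie h^1$ onto $\F^{n-2}$, so $\dim\Lie h^1\ge q(n-2)>q$. Suppose $t\ne1$.
By \eqref{weights}, $\Lie s^1$ is the sum of $\Lie n(y)$ and at most one of
$\Lie n(\phi)$, $\Lie n(\eta)$, $\Lie n(\xx)$. So $\Lie n(y)$ has codimension at
most $q$ in~$\Lie s^1$, and it meets $\Lie h^1$ nontrivially. This contradicts
Step~1. Hence $T=T_2$, and
\[
\Lie s^0=\Lie a+\Lie n(\phi),\qquad
\Lie s^1=\Lie n(x,y),\qquad
\Lie s^2=\Lie n(\eta,\xx,\yy).
\]

\Step{3}{We have $\Lie h^0=\R T_2$, $\dim\Lie h^1=q(n-2)$, and
$\dim\Lie h^2=2q-1$.}
Let $X\in\Lie h^0$ have coordinates $t_1,t_2,\phi$. Then $\ad(X-t_2T_2)$
preserves~$\Lie h^1$, and it sends $(x,y)$ to
$\bigl((t_1-t_2)x+\phi y,\,0\bigr)$. By Step~1, this image is zero. Taking
$(x,y)\ne0$ and using Step~1 again, we get $t_1=t_2$ and $\phi=0$. So
$\Lie h^0\subset\R T_2$. Step~1 also shows that $x$ is injective on~$\Lie h^1$,
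and that $(\eta,\xx)$ is injective on~$\Lie h^2$. Thus
\[
qn=\dim\Lie h\le1+q(n-2)+(2q-1)=qn,
\]
and all three bounds are attained.

\Step{4}{The normal form.}
If $\F=\C$, then Steps 1 and~3 show that $\Lie h^2$ is a definite hyperplane for
the Lorentz form $|\eta|^2+\xx\yy$. The group $\SO(3,1)^\circ$ is transitive on
such hyperplanes. By \ref{Levi}(2), we may therefore assume that
$\Lie h^2=\{\yy=-\xx\}$. If $\F=\R$, this holds automatically. By Steps 1 and~3,
$\Lie h^1$ is the graph $y=xB$ of an $\R$-linear map with $xB\notin\F x$ for
$x\ne0$. By \eqref{bracket}, the inclusion $[\Lie h^1,\Lie h^1]\subset\Lie h^2$
is exactly \eqref{antisymp}. So $\Lie h=\Lie h_B$.
\end{proof}

\subsection{Subgroups that act properly on $G/L_2$}

\begin{prop}\label{casec}
If $r=2$, then $H$ is conjugate to $H_{[c]}$, for some $c\in(0,1]$.
\end{prop}

\begin{proof}
By \eqref{complement} and \eqref{LcapS}, the functions $t_1-t_2$ and $\phi$ take
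all possible values on~$\Lie h$. Apply Lemma~\ref{grading} to any element with
$t_1-t_2=1$, and write its diagonal part as $T=(t+1,t)$. Then $\phi$ maps
$\Lie h^1$ onto~$\F$. Fix $u\in\Lie h^1$ with $\phi_u=1$.

\Step{1}{The form $Q$ has no nonzero null vector in
$\Lie h\cap\Lie n(\phi,x,\eta)$. In particular,
$\Lie h\cap\Lie n(\phi)=\Lie h\cap\Lie n(\eta)=0$.}
By \ref{Levi}(1), every null vector is conjugate to an element of
$\Lie n(\eta)\subset\Lie l_2$. So this follows from \eqref{complement}.

\Step{2}{No nonzero $v\in\Lie n(y,\yy)$ normalizes~$\Lie h$.}
We use \eqref{bracket}. If $y_v\ne0$, then $[[u,v],v]$ is the element of
$\Lie n(\eta)$ with $\eta=-|y_v|^2$. If $y_v=0$, then $[u,v]$ is the element of
$\Lie n(\eta)$ with $\eta=\yy_v$. By Step~1, neither lies in~$\Lie h$.

\Step{3}{We have $t=0$.}
If $t\notin\{0,1\}$, then $\Lie s^1$ is the sum of $\Lie n(\phi)$ and at most one
of $\Lie n(\xx)$, $\Lie n(\yy)$. So $\Lie n(\phi)$ has codimension at most $q-1$
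in~$\Lie s^1$. Since $\dim\Lie h^1\ge q$, this contradicts Step~1.

If $t=1$, then $\Lie s^0,\dots,\Lie s^4$ are
\[
\Lie a,\qquad\Lie n(\phi,y),\qquad\Lie n(x,\yy),\qquad\Lie n(\eta),\qquad\Lie n(\xx).
\]
We have $\dim\Lie h^0\le1$, because $T_2\in\Lie l_2$. Step~2 gives
$\dim\Lie h^1\le q$, and Step~1 gives $\Lie h^3=0$ and $y_u\ne0$. By
\eqref{bracket}, the map $\ad u\colon\Lie s^2\to\Lie s^3$ is then onto. It kills
$\Lie h^2$, so $\dim\Lie h^2\le q(n-2)-1$. Therefore
\[
\dim\Lie h\le1+q+\bigl(q(n-2)-1\bigr)+0+(q-1)=qn-1,
\]
a contradiction.

\Step{4}{We have $\Lie h=\R T_1+\Lie h^1+\Lie n(\xx)$, with
$\Lie h^1\subset\Lie n(\phi,x,\eta)$ of dimension $q(n-1)$.}
Step~3 applies to every element of $\Lie h$ with $t_1-t_2=1$, so $t_2$ vanishes
on~$\Lie h$. Also, $T=T_1$, so
\[
\Lie s^0=\Lie a+\Lie n(y,\yy),\qquad
\Lie s^1=\Lie n(\phi,x,\eta),\qquad
\Lie s^2=\Lie n(\xx).
\]
If $X\in\Lie h^0$, then $X-t_1T_1$ lies in $\Lie n(y,\yy)$ and
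normalizes~$\Lie h$, so it is zero by Step~2. Thus $\Lie h^0\subset\R T_1$. By
Step~1, $\dim\Lie h^1\le q(n-1)$. Since $1+q(n-1)+(q-1)=qn$, all the bounds are
attained.

\Step{5}{The normal form \textup(as in \cite[\S11]{IW}\textup).}
The real form $\Re Q$ has signature $(q(n-1),q)$. It is definite on $\Lie h^1$ by
Step~1, and $\dim\Lie h^1=q(n-1)>q$. So $\Lie h^1$ is the orthogonal complement of
a negative definite real subspace $\Pi$ of dimension~$q$. If $\F=\R$, we use
\ref{Levi}(1) to move $\Pi$ to the line through $(1,0,-1)$, and then
$\Lie h=\Lie h_{[1]}$.

If $\F=\C$, choose a real basis $v_1,v_2$ of $\Pi$ with
\[
Q(v_1,v_1)=Q(v_2,v_2)=-2,\qquad Q(v_1,v_2)=i\kappa,\qquad\kappa\ge0.
\]
The reversed Cauchy--Schwarz inequality, for negative vectors in signature
$(n-1,1)$, gives $\kappa\ge2$, with equality exactly when $v_2=iv_1$. Hence
$\kappa=\sqrt c+1/\sqrt c$ for a unique $c\in(0,1]$. The vectors
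\[
(1,0,-1)\qquad\text{and}\qquad\bigl(i/\sqrt c,\ 0,\ -i\sqrt c\,\bigr)
\]
have the same Gram matrix as $v_1,v_2$, and satisfy the same linear relations. By
Witt's theorem and \ref{Levi}(1), we may assume that they are $v_1$ and~$v_2$.
Their orthogonal complement for $\Re Q$ is $\{\eta=\Re\phi+c\Im\phi\}$, so
$\Lie h=\Lie h_{[c]}$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{fine}]
Assume~(\ref{fine-tess}). By Corollary~\ref{dimension} and \eqref{Lwall}, $n$ is
even, $\dim H=qn$, and $H\pitchfork L_r$ for some~$r$. So Proposition~\ref{caseB}
or Proposition~\ref{casec} gives~(\ref{fine-list}).
Proposition~\ref{examples} shows that (\ref{fine-list}) implies~(\ref{fine-sim}),
and Proposition~\ref{exist} shows that (\ref{fine-sim})
implies~(\ref{fine-tess}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coarse}]
Let $H'\subset S$ be given by Lemma~\ref{reduce}. We have $H'\ne\{e\}$, because
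$H'\sim H$ and $H$ is not compact. We have $H'\ne S$, because the trivial group
is crystallographic for $G/S$ but not for $G/H$. Now apply the equivalence of
(\ref{fine-tess}) and (\ref{fine-sim}) in Theorem~\ref{fine} to~$H'$.
\end{proof}

\end{document}
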